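\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\PV}{\mathrm{PV}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcounter{iequation}
\newtheorem{itheorem}[iequation]{Theorem}
\newtheorem{iconjecture}[iequation]{Conjecture}
\newtheorem{iquestion}[iequation]{Question}
\theoremstyle{definition}
\newtheorem{iexample}[iequation]{Example}

\title[The Denef--Jacobs--Veys conjecture]{The Denef--Jacobs--Veys conjecture for surfaces and very affine varieties}
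\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Denef, Jacobs, and Veys predicts that the motivic principal value integral of a multivalued form vanishes when the local system of its branches has no cohomology. We prove this on every smooth projective surface for forms with no poles of integral order. We also prove it in all dimensions when the complement of the divisor of the form is very affine.
\end{abstract}

\maketitle

\section{Introduction}

Principal value integrals were introduced by Langlands~\cite{La83} in the study of orbital integrals. They also occur as residues of Igusa and motivic zeta functions. The monodromy conjecture says that poles of these zeta functions should be visible in the cohomology of Milnor fibers. One therefore expects a residue to vanish when the cohomology attached to it does. This expectation has a precise formulation that involves no zeta function.

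Let $X$ be a smooth complex projective variety of dimension $n$. Let $\omega$ be a \emph{multivalued form} on $X$, that is, a formal $q$-th root of a nonzero rational section of $\cO_X(qK_X)$. Write
\[
\operatorname{div}\omega=\sum_i(a_i-1)D_i,\qquad a_i\in\tfrac1q\ZZ\setminus\{1\},
\]
and put $D=\sum D_i$ and $U=X\setminus D$. We call $\omega$ \emph{admissible} on $X$ if $D$ has simple normal crossings and all $a_i$ are nonzero. For such a form Veys~\cite{Ve07} defined the \emph{motivic principal value integral}
\[
\PV(X,\omega)=\LL^{-n}\sum_I[D_I^\circ]\prod_{i\in I}\frac{\LL-1}{\LL^{a_i}-1}.
\]
Here $D_I^\circ$ is the set of points that lie on $D_i$ exactly for $i\in I$, and $\LL$ is the class of the affine line. The sum is taken in the ring $\mathcal R$ obtained from $K_0(\mathrm{Var}_\CC)[\LL^{\pm1/q}]$ by inverting $\LL^{k/q}-1$ for all $k\neq0$.

The local branches of $\omega$ span a rank one local system $\cL$ on $U$ with finite monodromy. We call it \emph{acyclic} if $H^k(U,\cL)=0$ for all $k$.

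\begin{iconjecture}[{\cite{DJ98},~\cite{Ve06}; see~\cite[Conjecture 1.1]{BSZ24}}]
\label{conjecture:DJV}
Let $\omega$ be an admissible form such that no $a_i$ is an integer. If $\cL$ is acyclic, then $\PV(X,\omega)=0$.
\end{iconjecture}

Denef and Jacobs posed the conjecture for $p$-adic integrals, and Veys gave it this motivic form. In the literature the condition $a_i\notin\ZZ$ is added tentatively, as one that may be needed. Two results are known towards the conjecture, and neither uses this condition. The first concerns rational surfaces.

\begin{itheorem}[{\cite[0.4]{Ve06}}]
\label{theorem:Veys}
Let $\omega$ be an admissible form on a rational surface $X$. Suppose that $D$ is contained in a connected simple normal crossings divisor $B$ with $\chi(X\setminus B)\leqslant0$. Then $\PV(X,\omega)=0$.
\end{itheorem}

The second, due to Budur, Shi, and Zuo~\cite{BSZ24}, is the case of hyperplane arrangements. Both proofs use acyclicity only through the equality $\chi(U)=0$. For general surfaces the Euler characteristic is not enough.

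\begin{iexample}
\label{example:Kummer}
For the volume form on an abelian surface one has $\chi(U)=0$, while the integral is $\LL^{-2}[X]\neq0$. For a rational example, let $E$ be the elliptic curve with an action of $\mu_3$ fixing the origin. Let $X$ be the minimal resolution of $(E\times E)/\mu_3$, where $\mu_3$ acts by scalars. The volume form descends to an admissible form whose divisor is supported on nine disjoint rational curves, with $a_i=2/3$. Here $\chi(U)=-3$. The integral is nonzero, since its Euler specialization is $-3+9\cdot2\cdot\frac32=24$.
\end{iexample}

A second difficulty is that one cannot change the birational model freely.

\begin{iexample}[{cf.~\cite{Ve07}}]
\label{example:conic}
The form $(y-x^2)^{-3/2}dx\wedge dy$ is admissible on $\PP^2$, where its integral is $-\LL^{-2}(\LL^{3/2}+\LL+\LL^{1/2})$. It is also admissible on $\PP^1\times\PP^1$ with coordinates $x$ and $y-x^2$, where its integral is zero.
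\end{iexample}

The main result of the paper treats all surfaces.

\begin{itheorem}
\label{theorem:surfaces}
Conjecture~\ref{conjecture:DJV} holds in dimension two. More precisely, let $\omega$ be an admissible form on a smooth projective surface $X$, and let $\cL$ be acyclic. Then $\PV(X,\omega)=0$ under any one of the following assumptions:
\begin{enumerate}
\item no $a_i$ is a negative integer;
\item $K_X+D$ is not big;
\item $D$ is connected.
\end{enumerate}
\end{itheorem}

We prove it by passing to a log minimal model of $(X,D)$. Acyclicity controls the curves contracted on the way, and it forces nontrivial monodromy around each connected component of the boundary. This leaves only a few geometries. In the log del Pezzo case, to which Example~\ref{example:conic} belongs, a primitive of $\omega$ supplies the fibration that makes the integral vanish.

In higher dimensions we extend the vanishing theorem of~\cite{BSZ24} from complements of essential arrangements to all \emph{very affine} varieties, that is, closed subvarieties of algebraic tori.

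\begin{itheorem}
\label{theorem:very affine}
Let $\omega$ be an admissible form on a smooth projective variety $X$. Suppose that $D$ is contained in a simple normal crossings divisor $B$ such that $X\setminus B$ is very affine and $\chi(X\setminus B)=0$. Then $\PV(X,\omega)=0$. In particular, Conjecture~\ref{conjecture:DJV} holds when $U$ is very affine, even if some $a_i$ are integers.
\end{itheorem}

We do not prove Conjecture~\ref{conjecture:DJV} for other varieties of dimension at least three. For surfaces, the condition $a_i\notin\ZZ$ could be dropped altogether if the following question had a negative answer. We leave it open.

\begin{iquestion}
Is there an admissible form on a surface such that $\cL$ is acyclic and $K_X+D$ is big?
\end{iquestion}

\medskip
Here is the plan of the paper. Section~\ref{section:prelim} contains the tools: behavior of the integral under blow-ups, criteria for non-vanishing of cohomology, and the reduction to a minimal model. Theorem~\ref{theorem:surfaces} is proved case by case in Section~\ref{section:surfaces}, and Theorem~\ref{theorem:very affine} in Section~\ref{section:very affine}. The cases for surfaces are listed in Section~\ref{section:table}.

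\section{Multivalued forms and minimal models}
\label{section:prelim}

For a prime divisor $E$ on any normal birational model of $X$ we put $a(E)=1+\operatorname{ord}_E\omega$. Thus $a(D_i)=a_i$, and $a(E)=1$ for all other divisors on $X$. The dual $\cL^\vee$ is the complex conjugate of $\cL$, so the two local systems have the same Betti numbers. Their Euler characteristic is $\chi(U)$.

\subsection{Blow-ups and ruled surfaces}

Let $B=\sum B_i$ be a simple normal crossings divisor on $X$. Attach to each $B_i$ an element $x_i$ of a commutative $\mathcal R$-algebra such that $x_i-1$ is invertible, and put
\begin{equation}
\label{equation:Z}
Z(X,B)=\sum_I[B_I^\circ]\prod_{i\in I}\frac{\LL-1}{x_i-1}.
\end{equation}
If $B\supset D$ and $x_i=\LL^{a(B_i)}$, this is $\LL^n\PV(X,\omega)$. The next computation is standard (cf.~\cite{Ve07}).

\begin{lemma}
\label{lemma:blow-up}
Blow up a smooth connected center of codimension $c$ that has normal crossings with $B$ and lies in $B_i$ exactly for $i\in J$. Add the exceptional divisor $E$ to $B$, with $x_E=\LL^{c-|J|}\prod_{i\in J}x_i$. If $x_E-1$ is invertible, then~\eqref{equation:Z} does not change.
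\end{lemma}

\begin{proof}
The fiber over a point of the center is $\PP^{c-1}$ with $|J|$ coordinate hyperplanes. Multiplied by $\LL-1$, its weighted class becomes that of $\mathbb A^c\setminus\{0\}$, which is
\[
\LL^{c-|J|}\prod_{i\in J}\Big(\LL-1+\frac{\LL-1}{x_i-1}\Big)-\prod_{i\in J}\frac{\LL-1}{x_i-1}
=(x_E-1)\prod_{i\in J}\frac{\LL-1}{x_i-1}.
\]
Divide by $x_E-1$ and sum over the strata of the center.
\end{proof}

\begin{corollary}
\label{corollary:morphism}
Let $X\to X_0$ be a birational morphism of smooth projective surfaces. If $\omega$ is admissible on both, then $\PV(X,\omega)=\PV(X_0,\omega)$.
\end{corollary}

\begin{proof}
The morphism is a composition of blow-ups of points. Every exceptional curve appears on $X$, so it has $a\neq0$. Apply Lemma~\ref{lemma:blow-up} to the total transforms.
\end{proof}

We will use the identities
\begin{equation}
\label{equation:zero}
\LL+\frac{\LL-1}{\LL^{-1}-1}=0,\qquad \LL-1+\frac{\LL-1}{x-1}+\frac{\LL-1}{x^{-1}-1}=0.
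\end{equation}

\begin{lemma}
\label{lemma:ruled}
Let $\omega$ be admissible on a surface $X$, and let $X\to C$ be a fibration with general fiber $\PP^1$. If the horizontal part of $D$ is one section or two disjoint sections, then $\PV(X,\omega)=0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be one of the sections. In each fiber, the component meeting $\Sigma$ has multiplicity one, so all the other components can be contracted. This gives a morphism to a $\PP^1$-bundle $X_0$ which is an isomorphism over a neighborhood of $\Sigma$. In particular the sections stay disjoint, and $\omega$ is admissible on $X_0$.

Intersect $\operatorname{div}\omega$ with a fiber. If there is one section, it has $a=-1$. If there are two, their values of $a$ are opposite. Hence $\PV(X_0,\omega)$ is a multiple of one of the expressions~\eqref{equation:zero}. We conclude by Corollary~\ref{corollary:morphism}.
\end{proof}

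\subsection{Non-vanishing of cohomology}

From here until the end of Section~\ref{section:surfaces}, $X$ is a surface and $\omega$ is admissible on it.

\begin{lemma}
\label{lemma:ends}
Let $\cL$ be a nontrivial rank one local system on a smooth connected surface $W$ with $H^3(W,\cL)=0$. Then $\cL$ is nontrivial on every end of $W$.
\end{lemma}

\begin{proof}
Since $H^0(W,\cL^\vee)=0$, the sections of $\cL^\vee$ over the ends inject into $H^1_c(W,\cL^\vee)$. This group is dual to $H^3(W,\cL)$.
\end{proof}

\begin{lemma}
\label{lemma:positive}
If all $a_i$ are positive, then $H^2(U,\cL)\neq0$.
\end{lemma}

\begin{proof}
In this case $a(E)>0$ for every divisor $E$ over $X$. Let $Y$ be a resolution of the cyclic cover of $X$ on which $\omega$ becomes single-valued. Under a cover the number $a(E)$ is multiplied by the ramification index, so $\omega$ is a nonzero regular $2$-form on $Y$. By Hodge theory its class is nonzero on every dense Zariski open subset. Over $U$ this class lies in the eigenspace $H^2(U,\cL^\vee)$.
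\end{proof}

The next lemma is a variant of the non-vanishing theorems of Deligne and Mostow~\cite[Proposition 2.14]{DM86} and of Esnault and Viehweg~\cite{EV86}, and we follow the method of the latter. Loeser~\cite{Lo90} applied such statements to the monodromy conjecture.

\begin{lemma}
\label{lemma:big}
If $K_X+D$ is big and no $a_i$ is a negative integer, then $H^2(U,\cL)\neq0$.
\end{lemma}

\begin{proof}
Let $z_i$ be local equations of the $D_i$. Let $\cC^p$ be the sheaf of multivalued $p$-forms with the same monodromy as $\omega$ that are locally equal to $\prod z_i^{a_i}$ times a logarithmic form. The sheaf $\cC^2$ is generated by $\omega$, so
\[
\cC^p\cong\Omega^p_X(\log D)\otimes\cO_X(-K_X-D).
\]
At a point of $D_i$, the Lie derivative along $z_i\partial/\partial z_i$ is homotopic to zero on $\cC^\bullet$. It is also invertible, since it acts on monomials by the nonzero numbers $a_i+k$ with $k\in\ZZ_{\geqslant0}$. Thus $\cC^\bullet$ is exact along $D$, and $\mathbb H^2(X,\cC^\bullet)=H^2_c(U,\cL^\vee)$. By Poincar\'e duality it suffices to show that $\omega$ has nonzero class in this group.

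Write $K_X+D\sim_\QQ A+G$ with $A$ ample and $G$ effective. Let $\pi\colon X'\to X$ be a log resolution of $D+G$, and let $D'$ be the reduced total transform. Put
\[
N=\pi^*(K_X+D)-\lfloor\pi^*G\rfloor\sim_\QQ\pi^*A+\{\pi^*G\}.
\]
The logarithmic connection on $\cC^0$ induces one on $\cO_{X'}(-N)=(\pi^*\cC^0)(\lfloor\pi^*G\rfloor)$. Hence pullback maps $\cC^\bullet$ to the complex $\cC'^{\,\bullet}=\Omega^\bullet_{X'}(\log D')(-N)$.

The Kawamata--Viehweg theorem gives $H^1(X',\cC'^{\,0})=0$. Since $N$ is big, the Bogomolov--Sommese theorem~\cite[Corollary 6.9]{EV92} gives $H^0(X',\cC'^{\,1})=0$. Therefore $H^0(X',\cC'^{\,2})$ injects into $\mathbb H^2(X',\cC'^{\,\bullet})$. So the class of $\pi^*\omega$ is nonzero, and hence so is the class of $\omega$.
\end{proof}

\subsection{The minimal model}
\label{subsection:minimal}

Assume now that $\cL$ is acyclic. We use the minimal model program and the abundance theorem for log surfaces, see~\cite{KM98} and~\cite{Fu12}. The program for $(X,D)$ ends with a $\QQ$-factorial dlt pair $(S,\Delta)$, where $\Delta=\sum\Delta_i$ is the divisorial image of $D$. Either $(S,\Delta)$ is a Mori fiber space, or $K_S+\Delta$ is semiample. The divisor $K_S+\Delta$ is big if and only if $K_X+D$ is big.

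Let $\widetilde X\to S$ be the minimal resolution. Put
\[
W=S\setminus(\Delta\cup\operatorname{Sing}S),\qquad \widetilde D=\widetilde X\setminus W.
\]
We call a singular point of $S$ \emph{interior} if it does not lie on $\Delta$.

\begin{proposition}
\label{proposition:minimal}
The following assertions hold.
\begin{enumerate}
\item The form $\omega$ is admissible on $\widetilde X$, the support of its divisor is $\widetilde D$, and $\PV(X,\omega)=\PV(\widetilde X,\omega)$.
\item The surface $W$ is an open subset of $U$, with $\chi(W)=0$ and $H^3(W,\cL)=0$.
\item No interior singular point is Du Val.
\item One has $K_S+\Delta\sim_\QQ\sum a(\Delta_i)\Delta_i$. All coefficients are nonzero, and at least one is negative. In particular $\Delta\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(S_k,\Delta^{(k)})$ be the steps of the program, with $S_0=X$. Define $X_k$ and $W_k$ from $S_k$ in the same way as $\widetilde X$ and $W$. By the classification of dlt surface singularities, $D^{(k)}=X_k\setminus W_k$ has simple normal crossings. We show by induction that $D^{(k)}$ is the support of $\operatorname{div}\omega$ on $X_k$, and that $W_k$ has the properties in~(2). Note that $\cL$ is nontrivial on every dense Zariski open subset of $U$.

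Let $R\subset S_k$ be the next contracted curve, and let $R'\subset X_k$ be its proper transform. There is an induced morphism $X_k\to X_{k+1}$. Suppose that $R\not\subset\Delta^{(k)}$. Then $R'^2<0$ and
\[
K_{X_k}\cdot R'\leqslant(K_{S_k}+\Delta^{(k)})\cdot R<0.
\]
So $R'$ is a $(-1)$-curve, and it is contracted on the minimal resolution $X_{k+1}$. Thus, whether or not $R$ lies in $\Delta^{(k)}$, every component of $D^{(k+1)}$ comes from $D^{(k)}$. This proves the first claim.

Assume again that $R\not\subset\Delta^{(k)}$. The morphism $X_k\to X_{k+1}$ is a composition of blow-ups, the last of which can be taken to produce $R'$. Hence $R'$ meets $D^{(k)}$ transversally in at most two points. We have
\[
-1=K_{X_k}\cdot R'=\sum_{E\subset D^{(k)}}(a(E)-1)\,E\cdot R'
\]
and $a(E)\neq0$, so there are exactly two such points. Thus $R\cap W_k\cong\CC^*$.

In both cases $W'=W_k\setminus R$ therefore satisfies $\chi(W')=0$. The Gysin sequence and $H^2(\CC^*,\cL)=0$ give $H^3(W',\cL)=0$. If the image of $R$ were a point of $W_{k+1}$, then $\cL$ would be trivial on the corresponding end of $W'$, contrary to Lemma~\ref{lemma:ends}. So $W_{k+1}=W'$. This completes the induction and, with Corollary~\ref{corollary:morphism}, proves (1) and~(2).

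For a curve $E\subset\widetilde X$ over an interior singular point, $a(E)$ is its log discrepancy over $S$. It differs from $1$ by~(1), which gives~(3).

The equivalence in (4) is given by $\operatorname{div}\omega$. If no $a(\Delta_i)$ were negative, the pair $(S,\sum(1-a(\Delta_i))\Delta_i)$ would have positive log discrepancies, because $(S,\Delta)$ is dlt. These log discrepancies are the numbers $a(E)$, so this contradicts Lemma~\ref{lemma:positive}.
\end{proof}

\section{Proof of Theorem~\ref{theorem:surfaces}}
\label{section:surfaces}

We keep the assumptions and notation of Subsection~\ref{subsection:minimal}. The hypotheses (1)--(3) of Theorem~\ref{theorem:surfaces} are needed only in the last step.

\subsection{The case $K_S+\Delta$ is not nef}

Here $(S,\Delta)$ is a Mori fiber space over a curve or over a point.

\begin{lemma}
\label{lemma:over curve}
If the base is a curve, then $\PV(X,\omega)=0$.
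\end{lemma}

\begin{proof}
A general fiber $F\cong\PP^1$ satisfies $\Delta\cdot F\leqslant1$. The divisor of $\omega$ is supported on $\Delta$ and has degree $-2$ on $F$, so $\Delta\cdot F=1$. Apply Lemma~\ref{lemma:ruled} to $\widetilde X$.
\end{proof}

In the next proof we obtain a cone from a vector field that vanishes on an ample divisor. This step goes back to Mori and Sumihiro and to Wahl, see~\cite{Wa83}.

\begin{lemma}
\label{lemma:del Pezzo}
If $S$ has Picard rank one and $-(K_S+\Delta)$ is ample, then $\PV(X,\omega)=0$.
\end{lemma}

\begin{proof}
The surface $S$ is rational, $\chi(S)=3$, and $\Delta$ is connected. If there are no interior singular points, then $\widetilde D$ is connected, and Theorem~\ref{theorem:Veys} applies to $\widetilde X$.

Suppose that there are $r\geqslant1$ interior singular points. By adjunction, each component of $\Delta$ is a smooth rational curve that meets the rest of $\Delta$ in at most one point. If there are $l$ components, then $0=\chi(W)=3-(l+1)-r$. Hence $\Delta$ is irreducible and $(S,\Delta)$ is plt.

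\emph{Step 1: the form $\omega$ is exact.} Let $Y\to S$ be the normal cyclic cover on which $\omega$ becomes single-valued. It is \'etale over $W$. Let $G$ be its group, let $\Gamma$ be the reduced preimage of $\Delta$, and put $V=Y\setminus\Gamma$. The divisor $K_Y+\Gamma$ is the pullback of $K_S+\Delta$, so $(Y,\Gamma)$ is plt. The curve $\Gamma$ is ample, hence connected, hence irreducible. Since $-(K_Y+\Gamma)$ is ample, we have
\[
\operatorname{div}\omega=-(m+1)\Gamma
\]
for some integer $m>0$. In particular $Y$ is a klt del Pezzo surface, and $H^1(Y,\CC)=0$. The class of $\Gamma$ is nonzero, so the Gysin sequence gives $H^1(V,\CC)=0$.

The affine surface $V$ has quotient singularities. Removing finitely many points from it therefore changes neither $H^1$ nor $H^2$. It follows that $H^1(W,\cL)=0$. Together with Proposition~\ref{proposition:minimal}(2), this gives $H^2(W,\cL)=H^2(W,\cL^\vee)=0$. So the class of $\omega$ in $H^2(V,\CC)$ is zero. By the algebraic de Rham theorem for affine varieties with quotient singularities, $\omega=d\eta$ for a $1$-form $\eta$ that is regular on the smooth locus of $V$.

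\emph{Step 2: normalization of the primitive.} We regard $Y$ as a smooth orbifold. Since $(Y,\Gamma)$ is plt, there are orbifold charts with coordinates $x,y$ in which $\Gamma=\{y=0\}$. For some $k\geqslant m$ we can write
\[
\omega=y^{-m}w\,dx\wedge\frac{dy}{y},\qquad \eta=y^{-k}\Big(f\,\frac{dy}{y}+g\,dx\Big),
\]
where $f,g$ are regular and $w$ is a unit. The residue $y^{-k}f|_\Gamma$ is a global section of $\cO_\Gamma(k\Gamma)$. The divisor $(k-1)\Gamma-K_Y$ is ample, so $H^1(Y,\cO_Y((k-1)\Gamma))=0$ by the Kawamata--Viehweg theorem. Hence the residue is the restriction of a function $u\in H^0(Y,\cO_Y(k\Gamma))$. Replacing $\eta$ by $\eta+du/k$, we may assume that $f|_\Gamma=0$. Now
\[
d\eta=y^{-k}\big(f_x+kg-yg_y\big)\,dx\wedge\frac{dy}{y}.
\]
If $k>m$, then $d\eta=\omega$ forces $g|_\Gamma=0$, and we can decrease $k$. In the end we reach
\[
k=m,\qquad f|_\Gamma=0,\qquad mg|_\Gamma=w|_\Gamma.
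\]

\emph{Step 3: the surface $S$ is a cone.} Define a vector field $\xi$ on $V$ by $\iota_\xi\omega=\eta$. In the charts above,
\[
\xi=\frac fw\,\frac{\partial}{\partial x}-\frac gw\,y\frac{\partial}{\partial y}.
\]
Thus $\xi$ is a derivation of $\cO(V)$ that preserves the filtration by pole order along $\Gamma$. It acts on the $j$-th graded piece as the scalar $j/m$. The average of $\xi$ over $G$ has the same properties, and it preserves $A=\cO(V)^G=\cO(S\setminus\Delta)$. The scalars are distinct, so the eigenspaces of the average define a grading of $A$ such that
\[
H^0(S,\cO_S(j\Delta))=A_0\oplus\dots\oplus A_j\quad\text{for all }j\geqslant0.
\]
Since $\Delta$ is ample, $S=\operatorname{Proj}A[t]$ with $\deg t=1$ and $\Delta=\{t=0\}$.

The projection $S\dashrightarrow\operatorname{Proj}A$ is regular away from the vertex $v\in S\setminus\Delta$. Resolve it by a sequence of blow-ups $\widehat X\to\widetilde X$ of points over $v$. Every new curve has $a>0$, since $S$ is klt at $v$. So $\omega$ is admissible on $\widehat X$. A general fiber of $\widehat X\to\operatorname{Proj}A$ is the closure of a $\CC^*$-orbit, with one limit point on $\Delta$ and the other over $v$. Hence the horizontal part of $\operatorname{div}\omega$ consists of the section $\Delta$ and at most one section lying over $v$. We conclude by Lemma~\ref{lemma:ruled} and Corollary~\ref{corollary:morphism}.
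\end{proof}

\subsection{The case $K_S+\Delta$ is nef}

We first treat the two kinds of fibrations on whose fibers $K_S+\Delta$ is trivial.

\begin{lemma}
\label{lemma:rational fibers}
Let $\varphi\colon S\to C$ be a fibration with general fiber $\PP^1$ such that $K_S+\Delta$ is numerically trivial on all components of fibers. Then $\PV(X,\omega)=0$.
\end{lemma}

\begin{proof}
For a general fiber $F$ we have $\Delta\cdot F=2$ and $\sum a(\Delta_i)\Delta_i\cdot F=0$. The coefficients are nonzero, so the horizontal part of $\widetilde D$ consists of two distinct sections $\Sigma_0$ and $\Sigma_\infty$. Let $l$ be the number of their intersection points. By Lemma~\ref{lemma:ruled} it suffices to show that $l=0$.

Contract $\widetilde X$ to a $\PP^1$-bundle $X_0$ without changing a neighborhood of $\Sigma_0$. The image $D^{(0)}$ of $\widetilde D$ consists of the two sections and of some fibers that avoid the $l$ intersection points. So it has simple normal crossings, and $\chi(X_0\setminus D^{(0)})=l$.

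Write the pullback of $K_S+\Delta$ as $K_{\widetilde X}+D^\sharp$. By Proposition~\ref{proposition:minimal}(3), the support of $D^\sharp$ is all of $\widetilde D$, and its coefficients lie in $(0,1]$. The morphism $\widetilde X\to X_0$ is crepant for this pair. Hence each of the blow-ups composing it is centered at a point where the image of $D^\sharp$ has multiplicity at least one.

Suppose that such a point lies on only one component $E$ of this image. Then the new curve has coefficient zero in $D^\sharp$, so it is not a component of $\widetilde D$. This means that $a(E)+1=1$, which contradicts admissibility. Thus only nodes are blown up, and each blow-up adds to the complement either nothing or a copy of $\CC^*$. It follows that $l=\chi(W)=0$.
\end{proof}

\begin{lemma}
\label{lemma:elliptic fibers}
Let $\varphi\colon S\to C$ be a genus one fibration such that $K_S+\Delta$ is nef and numerically trivial on all components of fibers. Then $\PV(X,\omega)=0$.
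\end{lemma}

\begin{proof}
The divisor $\Delta$ is vertical. By Proposition~\ref{proposition:minimal}(4) and Zariski's lemma, $\sum a(\Delta_i)\Delta_i$ is a linear combination of fibers. It is nef and has a negative coefficient. So $\Delta$ is the union of at least two full fibers.

Consider the induced map $\psi\colon U\to C$. The divisor $D$ is vertical, so a general fiber of $\psi$ is a complete genus one curve. The local system $\cL$ is trivial on it, because a nowhere vanishing pluricanonical form on such a curve is a power of a $1$-form.

Let $C^*\subset\psi(U)$ be the set of points $b$ such that $\cL$ is trivial on the preimage of a small disc around $b$. It is cofinite in $C$. These preimages are connected, so $\psi_*\cL$ is the extension by zero to $\psi(U)$ of a nontrivial rank one local system on $C^*$. By the Leray spectral sequence, $H^0$ and $H^1$ of this sheaf vanish. Its $H^2$ vanishes as well: this is automatic if $\psi(U)$ is affine, and follows from duality if $\psi(U)=C$. Hence $\chi(C^*)=0$.

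By Lemma~\ref{lemma:ends}, no connected component of $D$ lies over a point of $C^*$. So $C^*\cong\CC^*$, the divisor $\Delta$ consists of the two fibers over $C\setminus C^*$, and $W=S\setminus\Delta$ is proper over $\CC^*$. Since $\chi(W)=0$, every fiber of $W\to\CC^*$ is a multiple of a smooth genus one curve. Near each fiber $\omega$ is single-valued and trivializes the canonical bundle. This excludes multiple fibers, so $W\to\CC^*$ is smooth.

The period map of a smooth family over $\CC^*$ is constant, and a polarized genus one curve has finitely many automorphisms. Therefore
\[
W\cong(E\times\CC^*)/\mu_r
\]
for a genus one curve $E$ and a diagonal action of $\mu_r$ that is standard on $\CC^*$. Put $P=(E\times\PP^1)/\mu_r$ and $\Delta_P=P\setminus W$. The pair $(P,\Delta_P)$ is plt, and $K_P+\Delta_P\equiv0$.

Take a simple normal crossings compactification of $W$ that dominates $S$ and $P$. The pullbacks of $K_S+\Delta$ and $K_P+\Delta_P$ to it coincide, since each is the positive part in the Zariski decomposition of its log canonical divisor. So the two pairs have the same divisors of log discrepancy zero. For $(P,\Delta_P)$ these are just the two components of $\Delta_P$. Hence $S$ and $P$ are isomorphic in codimension one, and so $S\cong P$.

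The morphism $P\to E/\mu_r$ has general fiber $\PP^1$, and $\Delta_P$ consists of two disjoint sections of it. Apply Lemma~\ref{lemma:ruled} to $\widetilde X$.
\end{proof}

For the next case we need the canonical bundle formula in relative dimension one.

\begin{theorem}[{see~\cite[Theorem 8.1]{PS09}}]
\label{theorem:canonical bundle}
Let $(S',\Delta')$ be a projective log canonical surface pair with $\Delta'$ effective and $K_{S'}+\Delta'\sim_\QQ0$. Let $\varphi\colon S'\to C$ be a fibration, and let $t_b\in[0,1]$ be the log canonical threshold of $\varphi^*b$ with respect to the pair. Then
\[
\deg K_C+\sum_{b\in C}(1-t_b)\leqslant0.
\]
\end{theorem}

\begin{lemma}
\label{lemma:Calabi-Yau}
If $K_S+\Delta\sim_\QQ0$, then $\PV(X,\omega)=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{proposition:minimal}(4), a positive multiple of $\sum a(\Delta_i)\Delta_i$ is the divisor of a non-constant rational function $h$. Every component of $\Delta$ is a zero or a pole of $h$. If the zeros and poles are disjoint, then $h$ is a morphism. Its Stein factorization is a genus one fibration by adjunction, and Lemma~\ref{lemma:elliptic fibers} applies.

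Suppose that the zeros and poles meet. On a connected component of $\Delta$, let $Z_+$ and $Z_-$ be the zero and pole parts of $\operatorname{div}h$. Then $Z_+^2=Z_-^2=Z_+\cdot Z_-\geqslant0$. Thus every connected component of $\Delta$ supports a nonzero effective divisor of nonnegative square, and for one of them the square is positive. By the Hodge index theorem, $\Delta$ is connected.

The indeterminacy points of $h$ are nodes of $\Delta$, and $S$ is smooth there. Blowing up nodes repeatedly, we get a crepant model $(S',\Delta')$ on which $h$ is a morphism. Let $\varphi\colon S'\to C$ be its Stein factorization. One of the exceptional curves is horizontal and lies in $\Delta'$. So $C$ and the general fiber are rational, and hence $S$ is rational.

We have $t_b=0$ at a zero and at a pole of $h$ on $C$. By Theorem~\ref{theorem:canonical bundle}, $t_b=1$ at all other points. An interior singular point of $S$ would therefore lie on a Cartier divisor $F$ such that $(S,F)$ is log canonical there. It would then be canonical, contrary to Proposition~\ref{proposition:minimal}(3). So $\widetilde D$ is connected, and Theorem~\ref{theorem:Veys} applies to $\widetilde X$.
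\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:surfaces}]
If $K_S+\Delta$ is not nef, use Lemmas~\ref{lemma:over curve} and~\ref{lemma:del Pezzo}. Otherwise it is semiample. If its Iitaka dimension is zero, use Lemma~\ref{lemma:Calabi-Yau}. If it is one, the Iitaka fibration has fibers of genus zero or one, and we use Lemmas~\ref{lemma:rational fibers} and~\ref{lemma:elliptic fibers}. This proves the theorem under assumption~(2).

It remains to see that each of (1) and (3) implies~(2). For (1) this is Lemma~\ref{lemma:big}. If $D$ is connected, then so is $\widetilde D$. Since $\Delta\neq0$, there are no interior singular points, and $W=S\setminus\Delta$. If $K_S+\Delta$ is nef, the logarithmic Bogomolov--Miyaoka--Yau inequality (see~\cite{La03}) gives
\[
(K_S+\Delta)^2\leqslant3\chi(W)=0.
\]
So $K_X+D$ is not big.
\end{proof}

\section{Proof of Theorem~\ref{theorem:very affine}}
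\label{section:very affine}

Put $V=X\setminus B$, and embed $V$ as a closed subvariety of a torus $T$. We use the following consequence of a theorem of Gabber and Loeser.

\begin{theorem}[{\cite[Th\'eor\`eme 5.1.1]{GL96}}]
\label{theorem:GL}
The support of a simple perverse sheaf on $T$ with Euler characteristic zero is invariant under a subtorus of positive dimension.
\end{theorem}

Applying it to the shifted constant sheaf on $V$, we get $V\cong V'\times\CC^*$. In view of Example~\ref{example:conic}, we cannot simply replace $X$ by a product: divisors with $a=0$ may appear on the way. We avoid them by introducing an extra variable.

\begin{proof}[Proof of Theorem~\ref{theorem:very affine}]
Let $X'$ be a smooth projective compactification of $V'$ with simple normal crossings boundary. By the weak factorization theorem~\cite[Theorem 0.3.1]{AKMW02}, $X$ and $X'\times\PP^1$ are joined by a finite chain of blow-ups and blow-downs. Their centers are smooth, disjoint from $V$, and have normal crossings with the boundary.

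Let $E$ be a boundary divisor on one of the varieties in this chain. Since $V\to T$ is proper, $\operatorname{ord}_E$ is a nonzero linear function on the character lattice of $T$. So we can choose a character $h$ with $\operatorname{ord}_Eh\neq0$ for all of these finitely many divisors. Put
\[
x_E=\LL^{a(E)}z^{\operatorname{ord}_Eh}\in\mathcal R[z^{\pm1}].
\]
The extreme coefficients of the Laurent polynomial $x_E-1$ are units, so it is not a zero divisor. Invert all these elements. The weights $x_E$ transform as in Lemma~\ref{lemma:blow-up}, so the sum~\eqref{equation:Z} is the same for all varieties in the chain.

Let $t$ be the coordinate on $\CC^*$. The form $\omega$ has no zeros or poles on $V'\times\CC^*$, so $\omega=\omega'\wedge t^b\,dt/t$ for a multivalued form $\omega'$ on $V'$ and some $b\in\frac1q\ZZ$. Likewise $h=h't^k$ for a unit $h'$ on $V'$. Hence the sum for $X'\times\PP^1$ is a product. Its factor corresponding to $\PP^1$ is the second expression in~\eqref{equation:zero}, with $x=\LL^bz^k$. Thus $Z(X,B)=0$.

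Clearing denominators, we obtain the identity
\[
\sum_I[B_I^\circ](\LL-1)^{|I|}\prod_{i\notin I}(x_{B_i}-1)=0
\]
in $\mathcal R[z^{\pm1}]$. Set $z=1$. Since $\omega$ is admissible on $X$, the elements $\LL^{a(B_i)}-1$ are invertible in $\mathcal R$. Dividing by their product gives $\PV(X,\omega)=0$. The last assertion of the theorem is the case $B=D$, because acyclicity implies $\chi(U)=0$.
\end{proof}

\section{The table}
\label{section:table}

The table summarizes Section~\ref{section:surfaces}. The first column gives the Iitaka dimension of $K_X+D$, and the second describes the minimal model $(S,\Delta)$. The third records what acyclicity of $\cL$ forces, and the last indicates where the case is treated.

\begin{center}
\small
\begin{tabular}{|c|p{4.1cm}|p{5.2cm}|c|}
\hline
$\kappa$ & Minimal model & Outcome & Lemma\\
\hline
$-\infty$ & fibration over a curve & one horizontal section & \ref{lemma:over curve}\\
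\hline
$-\infty$ & log del Pezzo of rank one & $\widetilde D$ is connected, or $S$ is a cone & \ref{lemma:del Pezzo}\\
\hline
$0$ & zeros and poles of $h$ meet & $S$ is rational and $\widetilde D$ is connected & \ref{lemma:Calabi-Yau}\\
\hline
$0,1$ & genus one fibration & $S\cong(E\times\PP^1)/\mu_r$ and $\kappa=0$ & \ref{lemma:elliptic fibers}\\
\hline
$1$ & genus zero fibration & two disjoint horizontal sections & \ref{lemma:rational fibers}\\
\hline
$2$ & log general type & excluded if no $a_i$ is a negative integer & \ref{lemma:big}\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{AKMW02}

\bibitem[AKMW02]{AKMW02} D.~Abramovich, K.~Karu, K.~Matsuki, J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002), 531--572.

\bibitem[BSZ24]{BSZ24} N.~Budur, Q.~Shi, H.~Zuo, \emph{Motivic principal value integrals for hyperplane arrangements}, arXiv:2411.01305.

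\bibitem[DM86]{DM86} P.~Deligne, G.~D.~Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem[DJ98]{DJ98} J.~Denef, Ph.~Jacobs, \emph{On the vanishing of principal value integrals}, C. R. Acad. Sci. Paris S\'er. I Math. 326 (1998), 1041--1046.

\bibitem[EV86]{EV86} H.~Esnault, E.~Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. 86 (1986), 161--194.

\bibitem[EV92]{EV92} H.~Esnault, E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Fu12]{Fu12} O.~Fujino, \emph{Minimal model theory for log surfaces}, Publ. Res. Inst. Math. Sci. 48 (2012), 339--371.

\bibitem[GL96]{GL96} O.~Gabber, F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996), 501--606.

\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

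\bibitem[La03]{La03} A.~Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003), 358--396.

\bibitem[La83]{La83} R.~P.~Langlands, \emph{Orbital integrals on forms of $SL(3)$, I}, Amer. J. Math. 105 (1983), 465--506.

\bibitem[Lo90]{Lo90} F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques, polyn\^omes de Bernstein, et poly\`edres de Newton}, J. Reine Angew. Math. 412 (1990), 75--96.

\bibitem[PS09]{PS09} Yu.~Prokhorov, V.~Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. 18 (2009), 151--199.

\bibitem[Ve06]{Ve06} W.~Veys, \emph{Vanishing of principal value integrals on surfaces}, J. Reine Angew. Math. 598 (2006), 139--158; arXiv:math/0604221.

\bibitem[Ve07]{Ve07} W.~Veys, \emph{On motivic principal value integrals}, Math. Proc. Cambridge Philos. Soc. 143 (2007), 543--555; arXiv:math/0604167.

\bibitem[Wa83]{Wa83} J.~Wahl, \emph{A cohomological characterization of $\PP^n$}, Invent. Math. 72 (1983), 315--322.

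\end{thebibliography}

\end{document}
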